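\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title{A square function Hardy space which is not primary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separable rearrangement-invariant function space $X$ on $[0,1)$, let $H_X$ be the Hardy space of all Haar series whose square function belongs to $X$. The identity on $H_X$ is known to factor through $T$ or $I-T$ for every bounded operator $T$, and $H_X$ is known to be primary if $X=L^1$ or if $X$ has non-trivial Boyd indices. We construct a reflexive space $X$ for which $H_X$ is not primary. Moreover, this space $H_X$ has continuum many pairwise non-isomorphic complemented subspaces, each of which contains a complemented copy of $H_X$. The proof combines a rigidity property of the operators on $H_X$ with the Borsuk--Ulam theorem and an analysis of nested Haar supports.
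\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A Banach space $Y$ is \emph{primary} if in every decomposition $Y=Y_1\oplus Y_2$, at least one summand is isomorphic to $Y$. We study the following problem.

\begin{problem}\label{problem}
Let $X$ be a separable rearrangement-invariant function space on $[0,1)$, and let $H_X$ be the completion of the span of the Haar system $(h_I)$ under the norm
\[
\Big\|\sum_I c_Ih_I\Big\|=\Big\|\Big(\sum_I c_I^2\chi_I\Big)^{1/2}\Big\|_X .
\]
Is $H_X$ primary?
\end{problem}

The spaces $H_X$ are those \emph{Haar system Hardy spaces} of~\cite{LS} which are defined by a square function; our notation follows~\cite{KMS}. If $X$ has non-trivial Boyd indices, then $H_X$ is isomorphic to $X$, and the answer is positive by the work of D.~Alspach, P.~Enflo and E.~Odell~\cite{AEO} (see~\cite[Section~2.d]{LT}). P.~F.~X.~M\"uller proved that it is also positive for $X=L^1$, that is, for dyadic $H^1$ (see~\cite{Mu}).

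Such results are proved in two steps. One first finds a complemented copy of the whole space in one of the summands, and then applies Pe{\l}czy\'nski's decomposition method. The first step is now available in full generality. R.~Lechner and T.~Speckhofer~\cite{LS} showed that the identity on $H_X$ factors through $T$ or $I-T$ for every bounded operator $T$, with a uniform constant, and deduced that $\ell^p(H_X)$ is primary for $1\le p<\infty$. Speckhofer~\cite{Sp} proved quantitative versions of this factorization theorem in finite dimensions. The second step requires a suitable infinite sum of copies of $H_X$ inside $H_X$, and so these results leave Problem~\ref{problem} open. The gap between factorization and primarity is discussed by A.~Acuaviva and T.~Kania in~\cite{AK}.

We show that the answer to Problem~\ref{problem} is negative.

\begin{thm}\label{thm:main}
There is a separable, reflexive, rearrangement-invariant function space $X$ on $[0,1)$ such that $Y=H_X$ is not primary. More precisely, there are bounded projections $P_\Sigma$ on $Y$, indexed by the sets $\Sigma\subset\N$, with the following properties:
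\begin{enumerate}[(i)]
\item Every space $\ker P_\Sigma$ contains a complemented copy of $Y$.
\item If $\Sigma\triangle\Sigma'$ is infinite, then $\ker P_\Sigma$ and $\ker P_{\Sigma'}$ are not isomorphic.
\item If $\Sigma$ is infinite, then neither $\ker P_\Sigma$ nor $P_\Sigma(Y)$ is isomorphic to $Y$.
\end{enumerate}
\end{thm}

\begin{rem}
A projection which acts only on disjointly supported Haar functions cannot produce such an example. The Rademacher functions, restricted to the corresponding intervals, span a complemented subspace of $H_X$ on which the projection can be repeated infinitely often, and then the decomposition method applies. Our projections act on the span of the \emph{nested} functions $h_{[0,2^{-m})}$, $m\in\N$.
\end{rem}

The proof of Theorem~\ref{thm:main} has four parts. In Section~\ref{sec:rigidity}, we combine a sequence of norms into one space $X$ in such a way that every operator on $H_X$ is asymptotically bounded in each of these norms. In Section~\ref{sec:construction}, we choose the norms and define the projections. In Section~\ref{sec:reduction}, we assume that an isomorphism contradicting~(ii) exists and study its off-diagonal part. By the Borsuk--Ulam theorem, this part must move mass into every finite set of Haar functions which contains certain distinguished ones. In Section~\ref{sec:separation}, we construct finite sets for which this is impossible: functions with almost disjoint supports would be mapped to functions with a large overlap.

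The rigidity step uses the coding of B.~Maurey and H.~P.~Rosenthal~\cite{MR} and the diagonal spaces of~\cite{DFJP}. Diagonal spaces with few operators appear in~\cite{AF}. Restricting the operators on a space in order to rule out an isomorphism is the strategy of W.~T.~Gowers~\cite{G} and of Gowers and Maurey~\cite{GM}. The last step rests on the difference between finite and infinite multiplicity, which also underlies J.~Bourgain's work on $H^1$ and $H^1(\ell^2)$~\cite{B}.

The conclusion of the decomposition method can fail for both summands at once.

\begin{cor}\label{cor:main}
The space $Y$ of Theorem~\ref{thm:main} has a decomposition $Y=Y_1\oplus Y_2$ in which each summand contains a complemented copy of $Y$, but is isomorphic neither to $Y$ nor to its own square.
\end{cor}

\section{Preliminaries}

\subsection{Notation and basic definitions}

All spaces are real, and $\cong$ denotes isomorphism. We write $|B|$ for Lebesgue measure, $\#F$ for cardinality and $\ave$ for the average over a finite set. The symbol $\lesssim$ hides an absolute constant, and $\mathbb E$ is the expectation over independent uniform signs $\theta_i$. For $g\in L^1=L^1[0,1)$, let $g^*$ be the decreasing rearrangement of $|g|$, extended by zero, and put $g^{**}(t)=t^{-1}\int_0^tg^*$. An \emph{elementary norm} is a finite linear combination, with positive coefficients, of norms of the form $g\mapsto g^{**}(t)$. Every elementary norm is a rearrangement-invariant lattice norm equivalent to $\|\cdot\|_{L^1}$.

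\subsection{Haar system Hardy spaces}

Let $\mathcal D$ be the set of dyadic intervals in $[0,1)$. The Haar function $h_I$, $I\in\mathcal D$, equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. A \emph{dyadic set} is a finite union of dyadic intervals. For a formal series $f=\sum_Ic_Ih_I$, put
\[
\Sq f=\Big(\sum_Ic_I^2\chi_I\Big)^{1/2},\qquad s_I(f)=\Big(\sum_{J\supset I}c_J^2\Big)^{1/2}.
\]
The \emph{Haar support} of $f$ is $\{I:c_I\ne0\}$. If $N$ is a lattice norm, we write $N[f]=N(\Sq f)$. For $X$ as in Problem~\ref{problem}, order continuity gives $H_X=\{f:\Sq f\in X\}$.

A collection $\Lambda\subset\mathcal D$ acts as a projection by $\Lambda f=\sum_{I\in\Lambda}c_Ih_I$. We say that $\Lambda f$ arises from $f$ by \emph{deleting} the other intervals. This never increases the square function. Let $f^{\le\lambda}$ arise by deleting all $I$ with $s_I(f)>\lambda$, and put $f^{>\lambda}=f-f^{\le\lambda}$. Then
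\begin{equation}\label{eq:stop}
\Sq f^{\le\lambda}\le\lambda,\qquad \Sq f^{>\lambda}\le\chi_{\{\Sq f>\lambda\}}\Sq f .
\end{equation}
The set $\{\Sq f>\lambda\}$ is a disjoint union of intervals from the Haar support of $f$. Khintchine's inequality in $\ell^2$ gives the pointwise estimate
\begin{equation}\label{eq:khin}
\mathbb E\,\Sq\Big(\sum_i\theta_if_i\Big)\ge\frac12\Big(\sum_i(\Sq f_i)^2\Big)^{1/2}.
\end{equation}

The Haar functions supported in either half of $[0,1)$ span a complemented copy of $H_X$, so $H_X\cong\mathbb R\oplus H_X\oplus H_X$. The Rademacher functions $r_m$ span a copy of $\ell^2$, which is complemented because $(\sum_m\langle f,r_m\rangle^2)^{1/2}\le\|\Sq f\|_{L^1}$. Hence $H_X\cong H_X\oplus\mathbb R$, and
\begin{equation}\label{eq:square}
H_X\cong H_X\oplus H_X .
\end{equation}

\subsection{Ultraproducts}\label{sec:ultra}

We fix a free ultrafilter $\U$ on $\N$. ``Almost all $k$'' refers to $\U$, and sequences need only be defined for almost all $k$. An ultraproduct of normed spaces is complete. For any subsets $C_k$ of these spaces, the classes of the bounded sequences with $f_k\in C_k$ form a closed set. We refer to~\cite{H} for background.

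We also use Loeb's construction of measures~\cite{L}. Put $\Xi=[0,1)^\N$. For dyadic sets $B_k$, let
\[
[B_k]=\{\xi\in\Xi:\xi_k\in B_k\text{ for almost all }k\}.
\]
These sets form an algebra $\mathfrak A$, in which every decreasing sequence of non-empty sets has non-empty intersection. Thus every finite, positive, finitely additive measure on $\mathfrak A$ extends uniquely to a measure on the generated $\sigma$-algebra. If $\phi_k$ are uniformly bounded dyadic step functions, then their \emph{limit function} $\xi\mapsto\lim_\U\phi_k(\xi_k)$ is a uniform limit of $\mathfrak A$-simple functions. Its integral therefore respects setwise limits of uniformly bounded measures on $\mathfrak A$.

\section{Rigidity via a Maurey--Rosenthal norm}\label{sec:rigidity}

We begin with the sequence space which will be used to combine our norms.

\begin{pro}\label{pro:E}
There is a reflexive Banach space $E$ with a $1$-unconditional basis $(e_\gamma)_{\gamma\in\N}$ such that the following holds:
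\begin{enumerate}[(i)]
\item $\|x\|_\infty\le\|x\|_E\le2\|x\|_1$.
\item $\|\sum_{\gamma\in F}e_\gamma\|_E\ge(\#F)^{7/12}$ whenever $\#F$ is a power of $2$.
\item Let $(z_i)$ be a bounded sequence with finite, pairwise disjoint supports, let $\gamma_1<\gamma_2<\cdots$ lie outside all these supports, and let $\varepsilon>0$. Then there is a finitely supported sequence $c_i\ge0$ with $\|\sum_ic_ie_{\gamma_i}\|_E=1$ and $\|\sum_ic_iz_i\|_E\le\varepsilon$.
\end{enumerate}
\end{pro}

\begin{proof}
\textbf{An auxiliary norm.}
For $x\in c_{00}$, a finite non-empty set $F\subset\N$ and $k\ge0$, put
\[
\alpha_F(x)=(\#F)^{-1/3}\sum_{\gamma\in F}|x(\gamma)|,\qquad \omega_k(x)=\max_{\#F=2^k}\alpha_F(x).
\]
Let $\mathbb M=\{2^{k^2}:k\in\N\}$. To each finite, possibly empty, sequence $(F_1,\dots,F_l)$ of such sets, assign an infinite set $\mathbb M(F_1,\dots,F_l)\subset\mathbb M$ whose elements exceed all elements of $F_1\cup\dots\cup F_l$. We do this so that different sequences receive disjoint sets. Call $(F_1,\dots,F_L)$ \emph{special} if $\#F_l\in\mathbb M(F_1,\dots,F_{l-1})$ for every $l$. The cardinalities in a special sequence increase strictly. Define
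\[
\|x\|_0=\max\Big\{\Big(\sum_{k\ge0}\omega_k(x)^4\Big)^{1/4},\ \sup_{(F_l)\text{ special}}\Big(\sum_l\alpha_{F_l}(x)^2\Big)^{1/2}\Big\}.
\]
Then $\|x\|_\infty\le\|x\|_0\le2\|x\|_1$.

\textbf{The main estimate.}
Let $u_i\in c_{00}$ be non-negative and disjointly supported, with $\|u_i\|_0\le1$. Let $\gamma_1<\gamma_2<\cdots$ lie outside their supports, and fix $L\in\N$. We claim that there are disjoint sets $I_1,\dots,I_L$, of cardinalities $m_1,\dots,m_L$, such that the sets $F_l=\{\gamma_i:i\in I_l\}$ form a special sequence and
\begin{equation}\label{eq:MR}
\|x\|_0\lesssim L^{1/4},\qquad\text{where}\quad x=\sum_{l=1}^Lm_l^{-2/3}\sum_{i\in I_l}u_i .
\end{equation}

Let $\Theta_i(m)$ be the sum of the $m$ largest coordinates of $u_i$, and extend $\Theta_i$ piecewise linearly to $[0,\infty)$. Passing to a subsequence, we assume that $(\Theta_i)$ converges pointwise. Put
\[
\Theta(\lambda)=\lim_i\Theta_i(\lambda)+\min(\lambda,1),\qquad \kappa(\lambda)=\lambda^{-1/3}\Theta(\lambda).
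\]
The function $\Theta$ is concave and non-decreasing, and $\Theta(\lambda)\le2\lambda$. Since $\Theta_i(2^k)=2^{k/3}\omega_k(u_i)$ for $k\ge0$, we have $\sum_{k\in\mathbb Z}\kappa(2^k)^4\lesssim1$. In particular, $\kappa\lesssim1$. After passing to a further subsequence, there are integers $0=R_1<R_2<\cdots$ such that
\[
\supp u_i\subset(R_i,\infty),\qquad \Theta_i(m)\le\Theta(m)\text{ for }m=0,\dots,R_i,\qquad \|u_i\|_1\le2^{-i}R_{i+1}^{1/6}.
\]

Choose successive sets $I_1,\dots,I_L$ so that $(F_l)$ is special. At each step, $m_l$ may be taken arbitrarily large. We can therefore arrange that $m_l\ge L^3$ and
\begin{equation}\label{eq:kappa}
\kappa(m/m_l)\le L^{-4}\quad(m\in\mathbb M\setminus\{m_l\}),\qquad
\sum_{k\ge0}\Big(\sum_{l=1}^L\kappa(2^k/m_l)\Big)^4\lesssim L .
\end{equation}
The last estimate concerns $L$ distant translates of one sequence in $\ell^4(\mathbb Z)$. Write $x=\sum_ia_iu_i$, and note that $\sum_ia_i^2\le1$.

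For a finite non-empty set $G$, define $i(G)$ by $R_{i(G)}<\#G\le R_{i(G)+1}$. Let $J(G)$ be the set of all $i>i(G)$ for which $G$ meets $\supp u_i$. Separating the indices $i<i(G)$, $i=i(G)$ and $i>i(G)$, we obtain
\begin{equation}\label{eq:three}
\alpha_G(x)\le(\#G)^{-1/6}+a_{i(G)}\alpha_G(u_{i(G)})+\sum_{l=1}^L\beta_l(G),
\end{equation}
where
\[
\beta_l(G)=(\#G)^{-1/3}m_l^{-2/3}\sum_{i\in I_l\cap J(G)}\Theta\big(\#(G\cap\supp u_i)\big).
\]
Jensen's inequality, applied once over $I_l$ and once over $I_l\cap J(G)$, gives
\begin{equation}\label{eq:beta}
\beta_l(G)\le\kappa(\#G/m_l),\qquad \beta_l(G)^{3/2}\lesssim\#(I_l\cap J(G))/m_l .
\end{equation}

Let $G$ run through one set of each cardinality $2^k$. The first two terms in~\eqref{eq:three} then have $\ell^4$-norm $\lesssim1$, because $\|u_i\|_0\le1$ and $\sum_ia_i^4\le1$. The third has $\ell^4$-norm $\lesssim L^{1/4}$ by~\eqref{eq:kappa} and~\eqref{eq:beta}.

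Now let $G$ run through a special sequence $(G_b)$. In the same way, the first two terms have $\ell^2$-norm $\lesssim1$. If $i\in J(G_b)$ and $b'>b$, then $\#G_{b'}>\max G_b>R_i$, so $i\le i(G_{b'})$. Hence the sets $J(G_b)$ are pairwise disjoint, and $\sum_b\beta_l(G_b)^{3/2}\lesssim1$. By~\eqref{eq:kappa} and~\eqref{eq:beta},
\[
\sum_{l=1}^L\Big(\sum_{b:\,\#G_b\ne m_l}\beta_l(G_b)^2\Big)^{1/2}\lesssim\sum_{l=1}^LL^{-1}=1 .
\]
If $\#G_b=m_l$, then $(G_1,\dots,G_{b-1})=(F_1,\dots,F_{l-1})$. So all such pairs $(b,l)$ except the last satisfy $G_b=F_l$, and thus $\beta_l(G_b)=0$. The last pair contributes at most $\kappa(1)$. This proves~\eqref{eq:MR}.

\textbf{Conclusion of the proof.}
Let $E$ be the completion of $c_{00}$ under the Calder\'on product norm~\cite{C}
\[
\|x\|_E=\inf\big\{(\|u\|_0\|v\|_2)^{1/2}:u,v\in c_{00},\ u,v\ge0,\ x^2\le uv\big\}.
\]
Property (i) is clear. For disjointly supported vectors, the definition gives
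\[
\Big(\sum_i\|x_i\|_E^4\Big)^{1/4}\le\Big\|\sum_ix_i\Big\|_E\le\Big(\sum_i\|x_i\|_E^{4/3}\Big)^{3/4}.
\]
Thus the basis is boundedly complete and shrinking, and $E$ is reflexive. If $x^2\le uv$, then the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\sum_{\gamma\in F}|x(\gamma)|\le(\#F)^{5/12}\big(\alpha_F(u)\|v\chi_F\|_2\big)^{1/2},
\end{equation}
which implies (ii).

For (iii), we may assume that $z_i^2\le u_iv_i$, where $u_i,v_i\ge0$ are supported in $\supp z_i$ and $\|u_i\|_0,\|v_i\|_2\le1$. Choose $I_1,\dots,I_L$ as in~\eqref{eq:MR}, and put $c_i=m_l^{-7/12}$ for $i\in I_l$ and $c_i=0$ otherwise. Since $c_i^2=m_l^{-2/3}m_l^{-1/2}$, we get
\[
\Big\|\sum_ic_iz_i\Big\|_E\lesssim(L^{1/4}L^{1/2})^{1/2}=L^{3/8}.
\]
If $(\sum_ic_ie_{\gamma_i})^2\le uv$, then~\eqref{eq:CS} gives $1\le\alpha_{F_l}(u)\|v\chi_{F_l}\|_2$ for each $l$. Summing over $l$, we obtain $L\le\|u\|_0\|v\|_2$. Hence $\|\sum_ic_ie_{\gamma_i}\|_E\ge L^{1/2}$. It remains to take $L$ large and normalize.
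\end{proof}

\begin{pro}\label{pro:rigid}
Let $(N_\gamma)_{\gamma\in\N}$ be elementary norms. Suppose that $\sum_\gamma N_\gamma(g)\le C\|g\|_{L^2}$ for some $C$, and that $\{g:\sup_\gamma N_\gamma(g)\le1\}$ is uniformly integrable. Put
\[
X=\{g\in L^1:(N_\gamma(g))_\gamma\in E\},\qquad \|g\|_X=\|(N_\gamma(g))_\gamma\|_E .
\]
Then $X$ is a separable, reflexive, rearrangement-invariant function space. For every bounded operator $T$ on $H_X$, there are numbers $\varepsilon_\gamma\to0$ such that
\begin{equation}\label{eq:rigid}
N_\gamma[Tf]\le\|T\|N_\gamma[f]+\varepsilon_\gamma\|f\|,\qquad f\in H_X,\ \gamma\in\N .
\end{equation}
\end{pro}

\begin{proof}
The space $X$ is the diagonal of the $E$-sum of the spaces $(L^1,N_\gamma)$, so it is complete. It is a rearrangement-invariant lattice which contains $L^2$ continuously. The dyadic conditional expectations of $g\in X$ converge in $L^1$ and do not increase elementary norms. By dominated convergence in $E$, they converge in $X$, so $X$ is separable.

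By uniform integrability, a bounded sequence in $X$ has a subsequence which converges weakly in $L^1$. The limit belongs to $X$, by weak lower semicontinuity and because the basis of $E$ is boundedly complete. Since this basis is shrinking, the $L^1$-continuous functionals are dense in $X^*$. Thus the subsequence converges weakly in $X$, and $X$ is reflexive.

For distinct indices $\gamma_i$, convexity gives
\begin{equation}\label{eq:lower}
\mathbb E\Big\|\sum_i\theta_if_i\Big\|\ge\Big\|\sum_iN_{\gamma_i}[f_i]\,e_{\gamma_i}\Big\|_E .
\end{equation}
Suppose that~\eqref{eq:rigid} fails. Then there are $\varepsilon>0$, indices $\gamma_1<\gamma_2<\cdots$ and vectors $\|f_i\|\le1$ with $N_{\gamma_i}[Tf_i]>\|T\|N_{\gamma_i}[f_i]+\varepsilon$.

For each fixed $\lambda$, we have $N_{\gamma_i}[Tf_i^{\le\lambda}]\to0$. Indeed, a random signed sum of $m$ of the vectors $f_i^{\le\lambda}$ has expected norm $O(m^{1/2})$ in $L^2$, and hence in $H_X$. If the assertion failed, then~\eqref{eq:lower} and Proposition~\ref{pro:E}~(ii) would give a lower bound of order $m^{7/12}$ for its image under $T$.

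Choose $\lambda_i\to\infty$ so slowly that $N_{\gamma_i}[Tf_i^{\le\lambda_i}]\to0$, and put $g_i=f_i^{>\lambda_i}$. By~\eqref{eq:stop} and uniform integrability, $N_\gamma[g_i]\to0$ for every fixed $\gamma$. Let $\varepsilon'>0$. By a gliding hump argument, we may pass to a subsequence such that $N_{\gamma_i}[g_i]\to\beta$ and
\[
N_{\gamma_i}[Tg_i]\ge\|T\|\beta+\varepsilon/2,\qquad
\sum_i\big\|(N_\gamma[g_i])_\gamma-\beta e_{\gamma_i}-z_i\big\|_E\le\varepsilon',
\]
where $(z_i)$ is as in Proposition~\ref{pro:E}~(iii). Take the coefficients $0\le c_i\le1$ provided there for $\varepsilon'$. Then $\|\sum_i\theta_ic_ig_i\|\le\beta+2\varepsilon'$ for all signs. So~\eqref{eq:lower} gives $\|T\|\beta+\varepsilon/2\le\|T\|(\beta+2\varepsilon')$, which is false for small $\varepsilon'$.
\end{proof}

\section{Construction of the space and the projections}\label{sec:construction}

Partition $\N$ into consecutive finite intervals $J_1,J_2,\dots$, called \emph{clusters}, and choose integers $k_i\ge1$. We call $(\#J_i,k_i)$ the \emph{type} of $J_i$, and we require that every pair in $\N^2$ occurs infinitely often as a type. Let $\tau_1>\tau_2>\cdots$ be negative powers of $2$, to be fixed below. For $j\in J_i$, $k=k_i$ and $1\le l\le k+1$, put
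\[
t_{j,l}=4^{-kl}\tau_j,\qquad a_{j,l}=2^{kl}\tau_j^{-3/4},\qquad x_{j,l}=a_{j,l}h_{[0,t_{j,l})}.
\]
For $1\le l\le k$, define the elementary norms
\begin{equation}\label{eq:wzu}
\begin{gathered}
w_{j,l}(g)=\frac{g^{**}(t_{j,l})}{a_{j,l}},\qquad
z_{j,l}(g)=\frac{g^{**}(t_{j,l}/k)+k\,g^{**}(kt_{j,l})}{a_{j,l}},\\
u_j(g)=\tau_j^{3/4}g^{**}(t_{j,k+1}).
\end{gathered}
\end{equation}
Note that $w_{j,l}\le z_{j,l}\le2kw_{j,l}$. After rescaling, $w_{j,l}$ is the norm of $L^1+L^\infty$, and for large $k$, $z_{j,l}$ imitates $L^1\cap L^\infty$. The norm $u_j$ imitates $L^\infty$ at all levels $l$ simultaneously. Put
\[
W_{i,l}=\ave_{j\in J_i}w_{j,l},\qquad G_i=\sum_{l=1}^kW_{i,l},\qquad U_i=\ave_{j\in J_i}u_j,\qquad \eta_k=k2^{-k},
\]
and let $\mathcal N_i$ be the finite family of norms
\begin{equation}\label{eq:family}
U_i,\qquad G_i,\qquad W_{i,l}+\eta_kG_i,\qquad z_{j,l}+W_{i,l}+\eta_kG_i\qquad(j\in J_i,\ 1\le l\le k).
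\end{equation}
Each of them is a combination of the norms~\eqref{eq:wzu} with coefficients in $[0,2]$.

Let $q_j$ be the sum of all norms~\eqref{eq:wzu} with index $j$. Put $\bar x_j=\sum_{l=1}^k|x_{j,l}|$ and
\[
\delta_j=\sum_{j'\ne j}q_j(\bar x_{j'})+\sup\{q_j(g):\|g\|_{L^2}\le1\}.
\]
Up to factors which depend only on the types involved, $q_j(g)$ is at most $\tau_j^{3/4}g^{**}(\tau_j)\le\tau_j^{1/4}\|g\|_{L^2}$, and $q_j(\bar x_{j'})$ is at most $\min(\tau_j/\tau_{j'},\tau_{j'}/\tau_j)^{1/4}$. We can therefore let $(\tau_j)$ decrease so fast that all $t_{j,l}$ are distinct and
\begin{equation}\label{eq:summable}
\sum_i\#\mathcal N_i\sum_{j\in J_i}\delta_j<\infty .
\end{equation}

Let $(N_\gamma)$ enumerate the families $\mathcal N_1,\mathcal N_2,\dots$. The first hypothesis of Proposition~\ref{pro:rigid} follows from~\eqref{eq:summable}. The second holds because $U_i(g)\le1$ implies $\int_0^{\tau_j}g^*\le\tau_j^{1/4}$ whenever $J_i=\{j\}$. From now on, $X$ is the resulting space and $Y=H_X$. By~\eqref{eq:summable} and Proposition~\ref{pro:E}~(i), the norm $\|x_{j,l}\|$ has an upper bound which depends only on the type of the cluster containing $j$.

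Let $x_{j,l}^*(f)$ be the coefficient of $h_{[0,t_{j,l})}$ in $f$, divided by $a_{j,l}$. For $\Sigma\subset\N$, define
\[
y_{i,l}=\sum_{j\in J_i}x_{j,l},\qquad y_{i,l}^*=\ave_{j\in J_i}x_{j,l}^*,\qquad
P_\Sigma f=\sum_{i:\,\#J_i\in\Sigma}\ \sum_{l=1}^{k_i}y_{i,l}^*(f)\,y_{i,l}.
\]

\begin{pro}\label{pro:P}
Each $P_\Sigma$ is a bounded projection on $Y$.
\end{pro}

\begin{proof}
We have $|x_{j,l}^*(f)|\le w_{j,l}[f]$, and so $|y_{i,l}^*(f)|\le W_{i,l}[f]\le\|f\|$. Fix $j\in J_i$ and $k=k_i$. Put $f_j=\sum_{l=1}^ky_{i,l}^*(f)x_{j,l}$ if $\#J_i\in\Sigma$, and $f_j=0$ otherwise. Then
\begin{equation}\label{eq:P1}
q_j[P_\Sigma f-f_j]\le\delta_j\|f\|.
\end{equation}
Direct computation gives
\begin{equation}\label{eq:P2}
w_{j,l}[x_{j,l'}]=2^{-k|l-l'|},\qquad z_{j,l}[x_{j,l}]=2 .
\end{equation}
Consequently,
\begin{gather*}
w_{j,l}[f_j]\le W_{i,l}[f]+2^{-k}G_i[f],\qquad \sum_{l=1}^kw_{j,l}[f_j]\le2G_i[f],\\
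z_{j,l}[f_j]\le2W_{i,l}[f]+2\eta_kG_i[f].
\end{gather*}
For every $j'\in J_i$, the intervals $[0,t_{j',l})$ all contain $[0,t_{j',k+1})$. Hence
\[
u_j[f_j]\le\Big(\sum_{l=1}^k4^{kl}y_{i,l}^*(f)^2\Big)^{1/2}
\le\ave_{j'\in J_i}\Big(\sum_{l=1}^k4^{kl}x_{j',l}^*(f)^2\Big)^{1/2}\le U_i[f].
\]
Combining these estimates, we obtain
\[
N[P_\Sigma f]\le5N[f]+2\|f\|\sum_{j\in J_i}\delta_j,\qquad N\in\mathcal N_i .
\]
By~\eqref{eq:summable} and Proposition~\ref{pro:E}~(i), $P_\Sigma$ is bounded. It is a projection since $(y_{i,l},y_{i,l}^*)$ is a biorthogonal system.
\end{proof}

\section{Reduction to off-diagonal operators}\label{sec:reduction}

In this section and the next, we assume, towards a contradiction, that $\Sigma'\setminus\Sigma$ is infinite and $\ker P_\Sigma\cong\ker P_{\Sigma'}$. Then there are bounded operators $A,B$ on $Y$ with
\begin{equation}\label{eq:AB}
BA=I-P_\Sigma,\qquad AB=I-P_{\Sigma'}.
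\end{equation}
Put $\Gamma=\max(\|A\|,\|B\|)\ge1$, and fix $n\in\Sigma'\setminus\Sigma$ with $n\ge4\Gamma^2$.

For every $k\in\N$, choose $0<\varepsilon_k\le1/k$ such that $\varepsilon_k\|x_{j,l}\|\le1/k$ for $l\le k$ in all clusters of type $(n,k)$. By Proposition~\ref{pro:rigid}, we can select a cluster $J_i$ of this type such that $\delta_j\le\varepsilon_k$ for $j\in J_i$ and
\begin{equation}\label{eq:cluster}
N[Tf]\le\Gamma N[f]+\varepsilon_k\|f\|,\qquad N\in\mathcal N_i,\ T\in\{A,B\},\ f\in Y .
\end{equation}
We label the elements of this cluster by $v=1,\dots,n$ and drop the index $i$. Thus $t_{v,l}$, $a_{v,l}$, $x_{v,l}$, $w_{v,l}$, $W_l$, $G$ and so on now depend on $k$. Limits are taken in $k$, with $l$ fixed, unless we say otherwise.

Let $C_{v,l}$ be the symmetric convex set of all finite Haar sums $f$ with
\[
\Sq f\le a_{v,l}\qquad\text{and}\qquad\int_0^1\Sq f\le a_{v,l}t_{v,l}.
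\]
A sequence $(f_k)$ is \emph{$(v,l)$-tame} if there is $\lambda$ such that $f_k\in\lambda C_{v,l}$ for all $k$. In the ultraproduct of the spaces $(Y,w_{v,l}[\,\cdot\,])$, let $Z_{v,l}$ be the set of classes of sequences with $f_k\in C_{v,l}$. It is a closed, symmetric, convex subset of the unit ball. Let $V_{v,l}$ be its closed linear span, and put
\[
V_l=\bigoplus_{v=1}^nV_{v,l},\qquad \|(g_v)_v\|=\ave_v\|g_v\|,\qquad Z_l=\prod_{v=1}^nZ_{v,l}.
\]
The entries of an operator $T_l$ on $V_l$ are denoted by $T_l^{v'v}\colon V_{v,l}\to V_{v',l}$. We write $y_l\in Z_l$ for the class of $(x_{v,l})_v$, and $y_l^*$ for the functional on $V_l$ induced by $(f_v)_v\mapsto\ave_vx_{v,l}^*(f_v)$. Then $\|y_l\|=\|y_l^*\|=y_l^*(y_l)=1$.

We will often use the following observation. If $f\in C_{v,l}$, then deleting intervals which cover a set of measure $\varepsilon t_{v,l}$ changes $f$ by at most $\varepsilon$ in the norm $w_{v,l}[\,\cdot\,]$.

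\begin{pro}\label{pro:limit}
For every $l$ and $T\in\{A,B\}$, there is an operator $T_l$ on $V_l$ with $\|T_l\|\le\Gamma$ such that the following holds:
\begin{enumerate}[(i)]
\item If $(f_k)$ is $(v,l)$-tame with class $g$, then $T_l^{v'v}g$ is the class of $(Tf_k)$. It has a $(v',l)$-tame representative which arises from $(Tf_k)$ by deleting intervals.
\item If $v'\ne v$, then $T_l^{v'v}$ maps the unit ball into $(\Gamma/n)Z_{v',l}$.
\item $B_lA_l=I$ and $A_lB_l=I-y_l^*(\cdot)y_l$.
\end{enumerate}
\end{pro}

\begin{proof}
Suppose that $z_{v,l}[f]\le\lambda$, where $\lambda>0$, and write $a=a_{v,l}$, $t=t_{v,l}$. Then
\[
|\{\Sq f>\lambda a\}|\le t/k,\qquad |\{\Sq f>\lambda a/k\}|\le kt .
\]
Keep only the intervals with $\lambda a/k<s_I(f)\le\lambda a$. By~\eqref{eq:stop}, this changes $f$ by at most $2\lambda/k$ in $w_{v,l}[\,\cdot\,]$. The new square function is at most $\lambda a$ and has integral at most $\lambda at$. A long partial sum of the new series therefore satisfies
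\begin{equation}\label{eq:trunc}
f'\in\lambda C_{v,l},\qquad w_{v,l}[f-f']\le3\lambda/k .
\end{equation}

Call a sequence $(f_k)$ in $Y$ \emph{admissible} if
\[
\sup_k\max_vz_{v,l}[f_k]<\infty\qquad\text{and}\qquad\eta_kG[f_k]+\varepsilon_k\|f_k\|\to0 .
\]
By~\eqref{eq:trunc}, its class in the $v$th ultraproduct lies in $(\lim_\U z_{v,l}[f_k])Z_{v,l}$. These $n$ classes form an element $\Pi(f_k)\in V_l$ of norm $\lim_\U W_l[f_k]$. By~\eqref{eq:family} and~\eqref{eq:cluster}, the sequence $(Tf_k)$ is again admissible, and
\begin{equation}\label{eq:two}
W_l[Tf_k]\le\Gamma W_l[f_k]+o(1),\qquad z_{v,l}[Tf_k]\le\Gamma\big(z_{v,l}[f_k]+W_l[f_k]\big)+o(1).
\end{equation}

If $f\in C_{v,l}$, then $(\Sq f)^{**}\le x_{v,l}^{**}$. So $N[f]\le N[x_{v,l}]$ for all elementary norms, and $\|f\|\le\|x_{v,l}\|$. It follows that every $(v,l)$-tame sequence is admissible and satisfies
\begin{equation}\label{eq:other}
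q_{v'}[f_k]\to0,\qquad v'\ne v .
\end{equation}
Thus $\Pi$ has dense range. By~\eqref{eq:two}, the formula $T_l\Pi(f_k)=\Pi(Tf_k)$ defines an operator of norm at most $\Gamma$, and (i) follows from~\eqref{eq:trunc}. For tame classes, (ii) follows from~\eqref{eq:other} and the second estimate in~\eqref{eq:two}. The general case follows by density.

Finally, \eqref{eq:P1} and~\eqref{eq:P2} show that for admissible sequences,
\[
\Pi(P_\Sigma f_k)=0,\qquad \Pi(P_{\Sigma'}f_k)=y_l^*(\Pi(f_k))\,y_l,
\]
because $n\in\Sigma'\setminus\Sigma$. Together with~\eqref{eq:AB}, this proves (iii).
\end{proof}

Let $D_l$ be the diagonal part of the matrix $A_l$. The diagonal entries of $y_l^*(\cdot)y_l$ have norm at most $1/n$. By Proposition~\ref{pro:limit}, both $B_l^{vv}A_l^{vv}$ and $A_l^{vv}B_l^{vv}$ are therefore within $(\Gamma^2+1)/n\le1/2$ of the identity. Hence $D_l$ is invertible and $\|D_l^{-1}\|\le2\Gamma$. Put
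\[
K_l=A_l-D_l,\qquad R_l=K_lB_l,\qquad \delta=\frac1{60n\Gamma^2}.
\]
Proposition~\ref{pro:limit}~(ii) gives
\begin{equation}\label{eq:smooth}
K_lg\in\Gamma\|g\|Z_l\quad(g\in V_l),\qquad R_l^{v'v}g\in\|g\|Z_{v',l}\quad(g\in V_{v,l}).
\end{equation}

We need three further properties of $R_l$. A family $\Lambda=(\Lambda_{v,k})$ of subsets of $\mathcal D$ acts coordinatewise as a contractive projection on $V_l$, and it leaves $Z_l$ invariant. The first property expresses that $A_l$ is an embedding which is not onto.

\begin{pro}\label{pro:flux}
Fix $l$, and let $\Lambda_{v,k}\subset\mathcal D$ be finite collections with $[0,t_{v,l})\in\Lambda_{v,k}$. Then there are $v,v'$ and $g\in Z_{v,l}$ such that $\Lambda g=0$ and $\|\Lambda R_l^{v'v}g\|\ge5\delta$.
\end{pro}

\begin{proof}
For each $k$, equip $Y^n$ with the norm $\ave_vw_{v,l}[f_v]$. Put $C=\prod_vC_{v,l}$ and $y=(x_{v,l})_v$. The linear maps
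\[
Df=(Af_v)_v,\qquad Kf=\Big(A\sum_{v'\ne v}f_{v'}\Big)_v
\]
induce $D_l$ and $K_l$ on tame sequences. Put $\varepsilon=1/(8\Gamma^2)$ and $M_0=1+12\Gamma^2$.

There is $M_1$ such that, for almost all $k$, every point of $M_0C$ has distance less than $\varepsilon$ from $D(M_1C)$. Otherwise, we could choose numbers $M(k)\to\infty$ along $\U$ and points of $M_0C$ at distance at least $\varepsilon$ from $D(M(k)C)$. Their class would have distance at least $\varepsilon$ from the range of $D_l$, which is impossible.

Let $F=\Lambda(Y^n)$. This is a finite-dimensional space containing $y$. For a unit vector $b\in F$, let $d(b)\le1$ be its distance from $M_0C$, and put
\[
\Phi(b)=\{f\in M_1C:\|Df-b\|<d(b)+2\varepsilon\}.
\]
This set is non-empty and convex, and $\Phi(-b)=-\Phi(b)$. Each of its points belongs to $\Phi(b')$ for all $b'$ near $b$. A finite partition of unity thus gives a continuous selection $f_0$ of $\Phi$ with values in a finite-dimensional space. Then $f(b)=(f_0(b)-f_0(-b))/2$ is an odd continuous selection. By the Borsuk--Ulam theorem, the map $b\mapsto b+\Lambda Kf(b)$ from the unit sphere of $F$ to $F/\mathbb Ry$ has a zero.

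Choose such a zero $b_k$ for almost all $k$, and let $b$ and $f$ now denote the classes of $(b_k)$ and $(f(b_k))$. Then $f\in V_l$, and for some scalar $c$,
\[
\|b\|=1,\qquad \|D_lf\|\le3,\qquad b+\Lambda K_lf=cy_l .
\]
By~\eqref{eq:smooth}, $K_lf\in6\Gamma^2Z_l$. Hence $|c|\le1+6\Gamma^2$ and $b\in M_0Z_l$. This means that $\lim_\U d(b_k)=0$, and so $\|D_lf-b\|\le2\varepsilon$.

Put $g=(I-\Lambda)K_lf\in6\Gamma^2Z_l$. Since $b+K_lf=g+cy_l$, we have
\[
\|A_lf-g-cy_l\|\le2\varepsilon .
\]
Proposition~\ref{pro:limit}~(iii) implies $y_l^*A_l=0$, $R_ly_l=0$ and $R_lA_l=K_l$. Moreover, $y_l^*(g)=0$ because $y_l^*\Lambda=y_l^*$. Applying $y_l^*$ and $R_l$ to the last estimate gives $|c|\le2\varepsilon$ and $\|K_lf-R_lg\|\le2\Gamma^2\varepsilon$. Thus
\[
\|\Lambda R_lg\|\ge\|cy_l-b\|-2\Gamma^2\varepsilon\ge1/2 .
\]
So $\|\Lambda R_l^{v'v}g_v\|\ge1/(2n)$ for some $v,v'$, and $g_v/(6\Gamma^2)$ is the required vector.
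\end{proof}

The second property says that on $Z_{v,l}$, the operator $R_l^{v'v}$ essentially sees only one set of measure $O(t_{v,l})$.

\begin{lem}\label{lem:tight}
There is $M$, depending only on $\delta$, with the following property. For all $l,v,v'$, there are dyadic sets $\Omega_k$ with $|\Omega_k|\le Mt_{v,l}$ such that $\|R_l^{v'v}g\|\le\delta$ whenever $g$ is represented by functions $g_k\in C_{v,l}$ whose Haar supports contain no subinterval of $\Omega_k$.
\end{lem}

\begin{proof}
Write $R=R_l^{v'v}$, $t=t_{v,l}$ and $a=a_{v,l}$. Fix an integer $m>64/\delta^2$, and put $\kappa=\delta/(2m)$ and $M=2m/(\delta\kappa)$. Suppose that the assertion fails. We construct $g^1,\dots,g^m$, represented by $g_k^j\in C_{v,l}$, such that the sets $B_k^j=\{\Sq g_k^j>0\}$ and $\tilde B_k^j=\bigcup_{j'<j}B_k^{j'}$ satisfy
\[
\|Rg^j\|\ge\delta/2,\qquad |B_k^j|\le2t/\delta,\qquad |B_k^j\cap\tilde B_k^j|\le t/m .
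\]
At step $j$, let $\Omega_k$ be the union of all $I\in\mathcal D$ with $|I\cap\tilde B_k^j|>\kappa|I|$. This is a dyadic set of measure at most $Mt$. Take $(g_k)$ violating the assertion for these sets, and put $g_k^j=g_k^{>\delta a/2}$. The first two estimates follow from~\eqref{eq:stop} and $\|R\|\le1$. The third holds since $|B_k^j\cap\tilde B_k^j|\le\kappa|B_k^j|$.

We have $\sum_j\Sq g_k^j\le a+a\sum_j\chi_{B_k^j\cap\tilde B_k^j}$. Hence $\|\sum_j\theta_jg^j\|\le2$ for all signs, and $\sum_j\theta_jRg^j\in2Z_{v',l}$ by~\eqref{eq:smooth}. The norms $g\mapsto m\,g^{**}(mt_{v',l})/a_{v',l}$ induce an equivalent norm $\|\cdot\|'$ on $V_{v',l}$, which is at most $1$ on $Z_{v',l}$. For non-negative functions $\phi_1,\dots,\phi_m$ and $r>0$, we have $\int_0^{mr}(\sum_j\phi_j)^*\ge\sum_j\int_0^r\phi_j^*$. Together with~\eqref{eq:khin} and the Cauchy--Schwarz inequality, this gives
\[
2\ge\mathbb E\Big\|\sum_j\theta_jRg^j\Big\|'\ge\frac1{2\sqrt m}\sum_j\|Rg^j\|\ge\frac{\delta\sqrt m}4,
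\]
contradicting the choice of $m$.
\end{proof}

The third property connects different levels $l$. For a finite set $\sigma\subset\N$, let $Q_v(\sigma)$ be the set of all families $(g_l)_{l\in\sigma}\in\prod_{l\in\sigma}V_{v,l}$ which have tame representatives satisfying
\begin{equation}\label{eq:Q}
\sum_{l\in\sigma}\big(\Sq g_{l,k}/a_{v,l}\big)^2\le1 .
\end{equation}
This set is symmetric and convex.

\begin{lem}\label{lem:couple}
If $(g_l)_{l\in\sigma}\in Q_v(\sigma)$, then $(R_l^{v'v}g_l)_{l\in\sigma}\in9n\Gamma^2Q_{v'}(\sigma)$.
\end{lem}

\begin{proof}
Since $R_l^{v'v}=\sum_{v''\ne v'}A_l^{v'v''}B_l^{v''v}$, it suffices to show that $(T_l^{v'v}g_l)_l\in3\Gamma Q_{v'}(\sigma)$ for $T\in\{A,B\}$ and all $v,v'$.

Take representatives as in~\eqref{eq:Q}. Replacing $g_{l,k}$ by $g_{l,k}^{>a_{v,l}/k}$, we may assume that its Haar support covers a set of measure $O(kt_{v,l})$. Since $kt_{v,l+1}/t_{v,l}\to0$, we may then delete from $g_{l,k}$ all intervals which occur in some $g_{l',k}$ with $l'>l$. Neither operation changes the classes, and the Haar supports are now disjoint.

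For any signs, the function $f_k=\sum_{l\in\sigma}\theta_l2^{-kl}g_{l,k}$ satisfies $\Sq f_k\le\tau_v^{-3/4}$. By~\eqref{eq:other}, $U[f_k]\le1/n+o(1)$. Since $\varepsilon_k\|f_k\|\to0$, inequality~\eqref{eq:cluster} gives
\[
u_{v'}[Tf_k]\le nU[Tf_k]\le\Gamma+o(1).
\]
Put $\phi_k=(\sum_{l\in\sigma}(\Sq Tg_{l,k}/a_{v',l})^2)^{1/2}$. Averaging over the signs and using~\eqref{eq:khin}, we get $\phi_k^{**}(t_{v',k+1})\le2\Gamma+o(1)$. Hence $|\{\phi_k>3\Gamma\}|\le t_{v',k+1}$ for large $k$.

Let $g'_{l,k}$ be the tame representatives of $T_l^{v'v}g_l$ from Proposition~\ref{pro:limit}~(i). Delete all intervals $I$ with $\sum_{l\in\sigma}(s_I(g'_{l,k})/a_{v',l})^2>9\Gamma^2$. These intervals lie in $\{\phi_k>3\Gamma\}$, so the classes do not change. After division by $3\Gamma$, the resulting functions satisfy~\eqref{eq:Q} with $v'$ in place of $v$.
\end{proof}

\section{Separation of nested and disjoint supports}\label{sec:separation}

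We now construct the collections to which Proposition~\ref{pro:flux} will be applied. For each $v$ and $l\le k$, take the union of $[0,t_{v,l})$ and the $n$ sets given by Lemma~\ref{lem:tight} for $v'=1,\dots,n$. Let $\Omega_{v,l,k}$ be the union of these sets over the levels $l,l+1,\dots,k$. After increasing $M$, we have
\begin{equation}\label{eq:Omega}
[0,t_{v,l})\subset\Omega_{v,l,k},\qquad \Omega_{v,l+1,k}\subset\Omega_{v,l,k},\qquad |\Omega_{v,l,k}|\le Mt_{v,l},
\end{equation}
with $M$ independent of $v,l,k$. The conclusion of Lemma~\ref{lem:tight} remains true for these larger sets.

The next proposition divides the subintervals of $\Omega_{v,l,k}$ into two classes. Functions from the first class, taken at different levels, can be made almost disjoint. Functions from the second class must overlap, and this class is finite. The proof uses only~\eqref{eq:Omega} and the fact that $t_{v,l+1}/t_{v,l}\to0$. We fix $v$ and omit it from the notation.

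\begin{pro}\label{pro:gap}
Let $0<\zeta\le1$. There are finite collections $\Lambda_l=(\Lambda_{l,k})_k$, $l\in\N$, with $[0,t_l)\in\Lambda_{l,k}$, such that the following holds:
\begin{enumerate}[(i)]
\item Let $L\in\U$. For $l\in L$, let $g_l$ be represented by functions $g_{l,k}\in C_l$ whose Haar supports consist of subintervals of $\Omega_{l,k}$ not belonging to $\Lambda_{l,k}$. Then there is an infinite set $L'\subset L$ such that for every finite $\sigma\subset L'$, there is $(g_l')_{l\in\sigma}\in2Q(\sigma)$ with $\|g_l-g_l'\|\le2\zeta\,\#\sigma$ for all $l\in\sigma$.
\item Let $L'\subset\N$ be infinite, and let $f_l\in Z_{v,l}$ satisfy $\|\Lambda_lf_l\|\ge4\delta$ for $l\in L'$. Then for every $s\in\N$, there is $\sigma\subset L'$ with $\#\sigma=s$ and the following property: If $\lambda>0$, $(f_l')_{l\in\sigma}\in\lambda Q(\sigma)$ and $f_l-f_l'\in\delta Z_{v,l}$ for all $l\in\sigma$, then $\lambda\ge\delta\sqrt s$.
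\end{enumerate}
\end{pro}

\begin{proof}
\textbf{A limit measure.}
Using the notation of Section~\ref{sec:ultra}, define measures on $\Xi$, of mass at most $M$, by
\[
\rho_l([B_k])=\lim_{k\to\U}\frac{|B_k\cap\Omega_{l,k}|}{t_l},\qquad
\nu([B_k])=\lim_{l\to\U}\rho_l([B_k]).
\]
Let $\mathcal F_{l,k}$ be the algebra of all dyadic sets $B$ such that each maximal dyadic subinterval of $\Omega_{l,k}$ is contained in $B$ or disjoint from $B$. Let $\mathfrak F_l$ be the $\sigma$-algebra generated by the sets $[B_k]$ with $B_k\in\mathcal F_{l,k}$. Both increase with $l$. Every dyadic interval which is not contained in $\Omega_{l,k}$ belongs to $\mathcal F_{l,k}$.

By the Lebesgue decomposition theorem, there is $\Xi_l\in\mathfrak F_l$ such that $\rho_l(\Xi\setminus\Xi_l)=0$ and $\nu(\cdot\cap\Xi_l)\ll\rho_l$ on $\mathfrak F_l$. Put $\Xi_\infty=\limsup_l\Xi_l$. By dominated convergence,
\begin{equation}\label{eq:limsup}
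\lim_{l\to\infty}\nu(\Xi_l\setminus\Xi_\infty)=0 .
\end{equation}
Let $\mu$ be the sum of $\nu(\cdot\cap\Xi_\infty)$ and the unit point mass at $(0,0,\dots)$.

We claim that for every $l$, there are positive measures $\mu_{l,k}$ on $\mathcal F_{l+1,k}$, concentrated on $\Omega_{l+1,k}$ and dominating the unit point mass at $0$, such that
\begin{equation}\label{eq:internal}
\mu([B_k])=\lim_\U\mu_{l,k}(B_k),\qquad B_k\in\mathcal F_{l+1,k}.
\end{equation}
Let $\mathcal M$ be the cone of measures on $\mathfrak F_{l+1}$ which arise in this way from bounded sequences of positive measures concentrated on $\Omega_{l+1,k}$. The total variation distance of two such measures is the $\U$-limit of the distances on $\mathcal F_{l+1,k}$. By completeness of ultraproducts, $\mathcal M$ is therefore closed in total variation. It contains $\rho_{l'}(\cdot\cap[B_k])$ whenever $l'>l$ and $B_k\in\mathcal F_{l+1,k}$. By the Radon--Nikodym theorem and approximation by simple functions, it contains every finite positive measure on $\mathfrak F_{l+1}$ which is absolutely continuous with respect to $\sum_{l'>l}2^{-l'}\rho_{l'}$. The restriction of $\nu(\cdot\cap\Xi_\infty)$ is such a measure, since $\Xi_\infty\subset\bigcup_{l'>l}\Xi_{l'}$ and $\mathfrak F_{l+1}\subset\mathfrak F_{l'}$. Adding the point mass at $0$ proves the claim.

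We define
\[
\Lambda_{l,k}=\big\{I\in\mathcal D:I\subset\Omega_{l,k},\ I\not\subset\Omega_{l+1,k},\ \mu_{l,k}(I)\ge\zeta|I|/t_l\big\}.
\]
Each member meets the dyadic set $\Omega_{l+1,k}$ without being contained in it, so $\Lambda_{l,k}$ is finite. It contains $[0,t_l)$ for large $k$. The remaining values of $k$ are irrelevant.

\textbf{Proof of (i).}
Delete from $g_{l,k}$ all subintervals of $\Omega_{l+1,k}$. This does not change $g_l$, and it makes $\Sq g_{l,k}$ measurable with respect to $\mathcal F_{l+1,k}$. Let $\phi_l$ be the limit function of $(\Sq g_{l,k}/a_l)^2$, so that $0\le\phi_l\le1$. All remaining intervals satisfy $\mu_{l,k}(I)<\zeta|I|/t_l$. Hence, by~\eqref{eq:internal},
\[
\int_{\Xi_\infty}\phi_l\dif\nu\le\int\phi_l\dif\mu\le\lim_\U\frac\zeta{t_l}\int_0^1(\Sq g_{l,k}/a_l)^2\le\zeta .
\]

Choose $B_{l,k}\in\mathcal F_{l,k}$ with $(\rho_l+\nu)([B_{l,k}]\triangle\Xi_l)\le\zeta/4$. Every interval in the Haar support of $g_{l,k}$ is contained in $B_{l,k}$ or disjoint from it. Delete those of the second kind, and call the result $\tilde g_{l,k}$. Its class differs from $g_l$ by at most $\zeta/4$. The corresponding limit function $\tilde\phi_l\le\phi_l$ vanishes outside $[B_{l,k}]$. By~\eqref{eq:limsup}, for large $l\in L$,
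\[
\int\tilde\phi_l\dif\nu\le\zeta+\zeta/4+\nu(\Xi_l\setminus\Xi_\infty)<2\zeta .
\]
The left-hand side equals $\lim_{l'\to\U}\int\tilde\phi_l\dif\rho_{l'}$. We can thus recursively choose an infinite set $L'\subset L$ such that
\begin{equation}\label{eq:unlinked}
\int\tilde\phi_l\dif\rho_{l'}<2\zeta,\qquad l<l',\quad l,l'\in L'.
\end{equation}

Let $\sigma\subset L'$ be finite. For $l'\in\sigma$, the set
\[
\Big\{\sum_{l\in\sigma,\ l<l'}(\Sq\tilde g_{l,k}/a_l)^2>1\Big\}
\]
belongs to $\mathcal F_{l',k}$. Let $g'_{l',k}$ arise from $\tilde g_{l',k}$ by deleting all subintervals of this set. Then $\Sq g'_{l',k}$ vanishes on it. By~\eqref{eq:unlinked} and Markov's inequality,
\[
\|g_{l'}-g'_{l'}\|\le\zeta/4+2\zeta(\#\sigma-1)\le2\zeta\,\#\sigma .
\]
At a given point of $[0,1)$, consider the largest $l'\in\sigma$ for which $\Sq g'_{l',k}$ does not vanish, if there is one. The earlier levels contribute at most $1$ to $\sum_{l\in\sigma}(\Sq g'_{l,k}/a_l)^2$, and so does the level $l'$. Hence $(g_l')_{l\in\sigma}\in2Q(\sigma)$.

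\textbf{Proof of (ii).}
Put $M'=(M+1)/\delta$ and
\[
\Lambda'_{l,k}=\{I\in\Lambda_{l,k}:\mu_{l,k}(I)\le M'|I|/t_l\}.
\]
The other members of $\Lambda_{l,k}$ cover a set of measure at most $\mu_{l,k}([0,1))\,t_l/M'$. Since $\mu(\Xi)\le M+1$, we get $\|\Lambda_l'f_l\|\ge3\delta$.

For a tame sequence $(g_k)$ at level $l$, with class $g$, let $\psi_l(g)$ be the limit function of $\Sq(\Lambda'_{l,k}g_k)/a_l$. It is subadditive in $(g_k)$. By~\eqref{eq:internal},
\[
\int\psi_l(g)^2\dif\mu\le\lim_\U\frac{M'}{t_l}\int_{\Omega_{l,k}}(\Sq g_k/a_l)^2 .
\]
If $g=0$, then the right-hand side vanishes, because $(g_k)$ is tame and $|\Omega_{l,k}|\le Mt_l$. So, up to $\mu$-null sets, $\psi_l(g)$ does not depend on the tame representative.

Represent $f_l$ by $f_{l,k}\in C_l$, and put $O_{l,k}=\{\Sq(\Lambda'_{l,k}f_{l,k})>2\delta a_l\}$. Then
\[
3\delta\le\|\Lambda'_lf_l\|\le2\delta+\lim_\U|O_{l,k}|/t_l .
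\]
The set $O_{l,k}$ is a disjoint union of members of $\Lambda_{l,k}$, so $\mu_{l,k}(O_{l,k})\ge\zeta|O_{l,k}|/t_l$. Consequently,
\[
\mu\{\psi_l(f_l)\ge2\delta\}\ge\zeta\delta,\qquad l\in L'.
\]
Since $\mu$ is finite and $L'$ is infinite, some $s$ of these sets have an intersection of positive measure. Let $\sigma$ consist of their indices, and let $(f_l')_{l\in\sigma}$ be as in (ii). Almost everywhere, we have $\psi_l(f_l-f_l')\le\delta$ and $\sum_{l\in\sigma}\psi_l(f_l')^2\le\lambda^2$. Almost everywhere on the intersection, we therefore have $\psi_l(f_l')\ge\delta$ for all $l\in\sigma$. Thus $\lambda\ge\delta\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $X$ and the projections were constructed in Section~\ref{sec:construction}. The Haar functions supported in $[\frac12,1)$ lie in every $\ker P_\Sigma$, which proves (i).

Suppose that (ii) fails. By symmetry, we are in the situation of Section~\ref{sec:reduction}. Choose $s\in\N$ with
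\begin{equation}\label{eq:s}
\delta\sqrt s>18n\Gamma^2,
\end{equation}
and apply Proposition~\ref{pro:gap} with $\zeta=\delta/(2s)$ for each $v=1,\dots,n$. For every $l$, we obtain a family $\Lambda_l=(\Lambda_{v,l,k})$, to which we apply Proposition~\ref{pro:flux}. The resulting pair $(v,v')$ is the same for all $l$ in some set $L\in\U$.

For $l\in L$, represent the vector given by Proposition~\ref{pro:flux} by elements of $C_{v,l}$ whose Haar supports avoid $\Lambda_{v,l,k}$. Delete all intervals which are not contained in $\Omega_{v,l,k}$, and denote the new class by $g_l$. By~\eqref{eq:smooth} and Lemma~\ref{lem:tight},
\[
f_l:=R_l^{v'v}g_l\in Z_{v',l}\qquad\text{and}\qquad\|\Lambda_lf_l\|\ge4\delta .
\]
Let $L'$ be given by Proposition~\ref{pro:gap}~(i) for the index $v$. Then let $\sigma\subset L'$, $\#\sigma=s$, be given by Proposition~\ref{pro:gap}~(ii) for the index $v'$. There is $(g_l')_{l\in\sigma}\in2Q_v(\sigma)$ with $\|g_l-g_l'\|\le\delta$. Put $f_l'=R_l^{v'v}g_l'$. By~\eqref{eq:smooth} and Lemma~\ref{lem:couple},
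\[
f_l-f_l'\in\delta Z_{v',l}\qquad\text{and}\qquad(f_l')_{l\in\sigma}\in18n\Gamma^2Q_{v'}(\sigma).
\]
The choice of $\sigma$ now gives $18n\Gamma^2\ge\delta\sqrt s$, contradicting~\eqref{eq:s}. This proves (ii).

Finally, let $\Sigma$ be infinite. Since $P_\emptyset=0$, part (ii) shows that $\ker P_\Sigma\not\cong Y$. By (i) and~\eqref{eq:square},
\begin{equation}\label{eq:absorb}
\ker P_\Sigma\cong\ker P_\Sigma\oplus Y .
\end{equation}
If $P_\Sigma(Y)\cong Y$, then the right-hand side is isomorphic to $\ker P_\Sigma\oplus P_\Sigma(Y)=Y$, which is impossible. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By~\eqref{eq:square}, we can write $Y=Y_1\oplus Y_2$ with $Y_1\cong\ker P_\N$ and $Y_2\cong P_\N(Y)\oplus Y$. Both summands contain complemented copies of $Y$, and $Y_1\not\cong Y$. If $Y_2\cong Y$, then~\eqref{eq:absorb} gives $Y\cong Y_1\oplus Y\cong Y_1$, a contradiction. As in~\eqref{eq:absorb}, we have $Y_i\cong Y_i\oplus Y$ for $i=1,2$. If $Y_i$ were isomorphic to its square, then we would also have $Y\cong Y_i\oplus Y$, and hence $Y_i\cong Y$.
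\end{proof}

The norms $u_j$ distinguish nested from disjoint supports because they imitate $L^\infty$ over long ranges of scales. Our method therefore does not answer the following question.

\begin{question}
Is $H_X$ primary whenever the upper Boyd index of $X$ is finite? In particular, is this true for $X=L\log L$?
\end{question}

\end{document}
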